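\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{techlemma}{Technical Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{center}
{\Large\textbf{\textsf{Fully grown quantile forests do not need subsampling}}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Quantile forests average trees that are grown until each leaf holds one observation. Scornet (2016) proved that they are consistent when each tree uses $a_n=o(n)$ of the $n$ observations, and left the bootstrap case open. We show that this condition is unnecessary in dimension $d\ge2$. The forest is consistent whenever $a_n\to\infty$, with or without replacement, for every covariate density and every square-integrable response. Its variance is at least of order $(a_n/n)(\log a_n)^{-(d-1)/2}$. Median forests attain this order for every density in $L(\log L)^{d-1}$, and all quantile forests attain the exponent for H\"older densities. The existence of a density matters: adding one linearly redundant covariate can make the bootstrap forest inconsistent. We also remove the regularity assumption from the uniform central limit theorem that links finite and infinite forests.
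\end{abstract}

\section{Introduction}

A random forest predicts by averaging many randomized regression trees. In the version of \citet{Br01}, each tree is built on a bootstrap sample and is split until its leaves contain very few observations. Such a tree never averages out the noise. Any consistency must therefore come from the differences between the trees.

\citet{Sc16} studied this effect on $q$ quantile forests. Their trees cut a random coordinate at an empirical quantile and stop at one observation per leaf. He proved $\mathbb L^2$ consistency when each tree is built on $a_n$ points drawn without replacement, with $a_n\to\infty$ and $a_n/n\to0$. The proof assumes a covariate density bounded above and below, a continuous regression function and Gaussian noise. He pointed out that it does not reach the bootstrap. The same paper gives a uniform central limit theorem for finite forests, under a regularity assumption on the forest.

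For uniform covariates, \citet{DuSc18} and \citet{Kl21} later obtained rates for median forests that are subsampled or stopped early. The work closest to ours is that of \citet{ArBoSc23}. For uniform covariates and a smooth regression function, they prove that a fully grown median forest without resampling is consistent, with a variance bound of order $(\log n)^{-(d-1)/2}$. Their trees cut between two observations, whereas we keep the original convention of cutting at an observation. \citet{BePo26} allow sampling with replacement, but with resamples much smaller than $n$. On the negative side, \citet{LiJe06} give a lower bound of order $(\log n)^{-(d-1)}$ for deep forests whose splits ignore the responses, and \citet{ChShWi26} show that Breiman's deep forests are inconsistent when $d=1$. To our knowledge, no consistency result for fully grown quantile forests with $a_n$ of order $n$ covers the bootstrap, non-uniform covariates, or quantiles other than the median.

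This paper covers all three. In Section 3, we prove the uniform central limit theorem with no regularity assumption. Section 4 contains the main results. When the covariates have a density and the noise has constant positive variance, a quantile forest with $a_n\to\infty$ is consistent if and only if $d\ge2$ or $a_n/n\to0$. We then determine the order of the variance, and show by an example that the density assumption cannot be dropped. Section 2 fixes the notation, and the proofs are gathered in Section 5.

\section{Notation}

The sample $\cD_n=((X_1,Y_1),\dots,(X_n,Y_n))$ consists of independent copies of a pair $(X,Y)\in[0,1]^d\times\mathbb R$ with $\E Y^2<\infty$, and is independent of $(X,Y)$. We write $\mu$ for the law of $X$, $m(x)=\E[Y|X=x]$ and $\sigma^2(x)=\operatorname{Var}[Y|X=x]$.

A tree is built from $\cD_n$ and an independent random element $\Theta$. Its leaves are boxes, with sides of the form $(\alpha,\beta]$ or $[0,\beta]$. Its prediction $m_n(x,\Theta)$ is a weighted average of the responses observed in the leaf of $x$, or $0$ if that leaf is empty. With independent copies $\Theta_1,\dots,\Theta_M$ of $\Theta$, the finite and infinite forests are
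\[
m_{M,n}(x)=\frac1M\sum_{l=1}^M m_n(x,\Theta_l),\qquad m_{\infty,n}(x)=\E_\Theta[m_n(x,\Theta)].
\]
The subscript $\Theta$ means that we integrate over the tree randomness only. The risk of an estimate $\hat m$ is $R(\hat m)=\E[\hat m(X)-m(X)]^2$, and consistency means that the risk tends to zero.

Lebesgue measure is denoted by $\lambda$. For a box $A$, $\mu_A$ and $\lambda_A$ are $\mu$ and $\lambda$ conditioned on $A$, and $s_k(A)$ is the length of its $k$-th side. Norms and diameters refer to the supremum norm, unless indicated otherwise.

\section{Finite and infinite random forests}

Theorem 3.2 of \citet{Sc16} requires the probability that two points share a leaf to be piecewise constant, or to have a controlled modulus of continuity. (We use the numbering of the arXiv version.) No such assumption is needed.

\begin{theorem}\label{th:clt}
Consider any forest as in Section 2. Conditionally on $\cD_n$, as $M\to\infty$, the process $\sqrt M(m_{M,n}-m_{\infty,n})$ converges in distribution in $\ell^\infty([0,1]^d)$ to a centered Gaussian process with covariance $\operatorname{Cov}_\Theta(m_n(x,\Theta),m_n(z,\Theta))$. Moreover, for a universal constant $C$ and all $M\ge1$,
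\[
\E_\Theta\sup_x|m_{M,n}(x)-m_{\infty,n}(x)|\le C\max_i|Y_i|\sqrt{\frac{d\log(2nd)}{M}}.
\]
\end{theorem}

The proof is a short application of Vapnik--Chervonenkis theory, in which the query points index the functions and the trees form the sample.

\section{Consistency of quantile forests}

Fix $q\in[1/2,1)$, an integer $a_n\le n$, and a probability $\nu$ on $[1-q,q]$, which may depend on $n$. A $q$ quantile tree is built as follows.

\medskip\noindent\textbf{Algorithm 1.}
\begin{enumerate}
\item Draw $a_n$ indices uniformly from $\{1,\dots,n\}$, with or without replacement. Let $w_i$ be the multiplicity of $i$. The root $[0,1]^d$ holds the points $X_i$ with $w_i\ge1$. The \emph{weight} $w(A)$ of a cell $A$ is the sum of the multiplicities of the points it holds.
\item In a cell $A$ holding $n_A\ge3$ points, draw a uniform coordinate $J$ and, independently, a level $Q\sim\nu$. Sort the points along coordinate $J$. Let $\ell$ be the first rank at which the cumulative weight exceeds $Qw(A)$, moved to the nearest element of $\{2,\dots,n_A-1\}$ if necessary. Cut at the point of rank $\ell$, discard that point, and send the others to the two children.
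\item In a cell holding two points, cut halfway between them along a uniform coordinate.
\item Each leaf now holds one point. Predict $Y_{I(x,\Theta)}$ at $x$, where $I(x,\Theta)$ is the index of the point in the leaf of $x$.
\end{enumerate}

Without replacement, this is the algorithm of \citet{Sc16}, with fixed or independent random levels. The adjustment of $\ell$ plays the role of his constraint that both children be non-empty. The \emph{bootstrap} is the case of $a_n=n$ draws with replacement, and the \emph{median forest} is the case $\nu=\delta_{1/2}$. We use two assumptions, the second of which implies the first.

\medskip\noindent\textbf{(H1)} \emph{No coordinate of $X$ has an atom.}

\smallskip\noindent\textbf{(H2)} \emph{$X$ has a density $f$ with respect to Lebesgue measure.}

\begin{theorem}\label{th:cons}
Assume \textbf{(H1)} and $a_n\to\infty$. The infinite $q$ quantile forest is consistent in each of the following cases:
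\begin{itemize}
\item[(i)] $a_n/n\to0$;
\item[(ii)] $d\ge2$ and \textbf{(H2)} holds.
\end{itemize}
Moreover, $0\le R(m_{M,n})-R(m_{\infty,n})\le2\E Y^2/M$. Hence, in both cases, the finite forest is consistent as soon as $M\to\infty$.
\end{theorem}

Case (i) frees Theorem 4.2 of \citet{Sc16} from its assumptions on the density, the regression function and the noise. It parallels the result of \citet{BiDe10} for bagged nearest neighbors. Case (ii) includes the bootstrap and the forest without resampling. The last statement replaces the condition $M/\log n\to\infty$ of \citet{Sc16} by $M\to\infty$.

To state rates, put $I=I(X,\Theta)$ and $W_i=\P_\Theta(I=i)$. These weights do not depend on the responses, so
\begin{equation}\label{eq:risk}
R(m_{\infty,n})=\E\Big[\sum_iW_i\big(m(X_i)-m(X)\big)\Big]^2+\E\sum_iW_i^2\sigma^2(X_i).
\end{equation}
For constant noise variance, the last term is $\sigma^2V_n$, where
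\[
V_n=\E\sum_iW_i^2
\]
is the probability that two independent trees select the same observation at $X$.

\begin{theorem}\label{th:rate}
Assume \textbf{(H2)}. The following bounds hold whenever $a_n$ is large enough, with positive constants that depend only on $d$, $q$, $f$ and, in (iii), on $\varepsilon$.
\begin{itemize}
\item[(i)] For every $q$ quantile forest,
\[V_n\ge c\,\frac{a_n}{n}(\log a_n)^{-(d-1)/2}.\]
\item[(ii)] For the median forest, if $\int f(\log_+f)^{d-1}<\infty$,
\[V_n\le C\,\frac{a_n}{n}(\log a_n)^{-(d-1)/2}.\]
\item[(iii)] For every $q$ quantile forest, if $f$ is H\"older continuous on $[0,1]^d$ and $\varepsilon>0$,
\[V_n\le C\,\frac{a_n}{n}(\log a_n)^{-(d-1)/2+\varepsilon}.\]
\end{itemize}
\end{theorem}

The exponent has a simple interpretation. Two trees rarely select the same point unless their leaves have nearly the same shape. The logarithms of the aspect ratios behave like a random walk in dimension $d-1$, run for about $\log a_n$ steps. For centered forests with uniform covariates, \citet{Kl21} turned this idea into matching bounds, and the proof of (ii) uses his computation of the overlap of two cells. Here the cuts also depend on the sample and on an unknown density. Away from the median, the shape of a cell further depends on the side of each cut on which $X$ falls.

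\begin{corollary}\label{cor}
Assume \textbf{(H2)}, $a_n\to\infty$ and $\sigma^2(\cdot)\equiv\sigma^2>0$. The infinite $q$ quantile forest is consistent if and only if $d\ge2$ or $a_n/n\to0$. If, in addition, $m$ is H\"older continuous and $\int f(\log_+f)^{d-1}<\infty$, the bootstrap median forest satisfies
\[R(m_{\infty,n})\asymp(\log n)^{-(d-1)/2}.\]
\end{corollary}

One might hope to replace \textbf{(H2)} by the requirement that $X$ vary in at least two dimensions. This fails, even when every pair of covariates has a bounded density.

\begin{proposition}\label{prop}
Let $d=3$, let $(X^{(1)},X^{(2)})$ be uniform on $[0,1]^2$, and let $X^{(3)}=(X^{(1)}+X^{(2)})/2$. For the median forest, $V_n\ge c\,a_n/n$ when $a_n$ is large enough. Thus, with constant positive noise variance, the bootstrap median forest is inconsistent.
\end{proposition}

The same forest is consistent if the third covariate is deleted. With that covariate, a long thin cell is more likely to be cut across its length than along it, so the leaves lose their diversity of shape.

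Two questions remain open. We do not know whether the factor $(\log a_n)^\varepsilon$ in Theorem \ref{th:rate}(iii) can be removed. We also do not characterize the singular laws for which subsampling is unnecessary.

\section{Proofs}

We write $a=a_n$. From Section 5.2 on, \textbf{(H1)} is in force, and $c,C$ denote positive constants that may change from line to line. They depend only on $d$ and $q$ unless stated otherwise. We use the standard consequence of Stirling's formula that a multinomial vector $K$, with $j\ge1$ trials and $d$ equally likely outcomes, satisfies
\begin{equation}\label{eq:multi}
\max_z\P(K=z)\le Cj^{-(d-1)/2}.
\end{equation}

\subsection{Proof of Theorem \ref{th:clt}}

Fix $\cD_n$, and consider the class of functions $\theta\mapsto m_n(x,\theta)$, $x\in[0,1]^d$. It is bounded by $b=\max_i|Y_i|$. It is pointwise measurable, because each tree is left-continuous in $x$, so that rational points $x$ give a pointwise dense subclass.

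A tree has at most $n$ non-empty leaves. For $v$ trees, the endpoints of these leaves divide each axis into at most $2nv+1$ intervals. Hence the vector $(m_n(x,\theta_1),\dots,m_n(x,\theta_v))$ takes at most $(2nv+1)^d$ values as $x$ varies. If the subgraphs of the class shatter $v$ points, then $2^v\le(2nv+1)^d$, and so $v\le Cd\log(2nd)$ with $C$ universal.

A pointwise measurable class that is bounded by $b$, and whose subgraphs have VC dimension at most $v\ge1$, is Donsker for every probability. The supremum of its empirical process has expectation at most $Cb\sqrt v$ \citep[Theorems 2.5.2, 2.6.7 and 2.14.1]{VaWe96}. Both claims follow. \qed

\subsection{Preliminary lemmas on quantile trees}

Given the data, the law of $I(x,\Theta)$ involves only the branch leading to $x$. We may therefore assume that all cells of depth $j-1$ use the same pair $(J_j,Q_j)$, these pairs being i.i.d.

Let $A_0\supset A_1\supset\cdots$ be the cells containing $X$, stopped at the first one that holds at most two points, and let $N_j=w(A_j)$. Let $p_j$ be the $\mu_{A_{j-1}}$-mass to the left of the $j$-th cut. Put $\pi_j=Q_j$ if $X$ goes left at this cut, and $\pi_j=1-Q_j$ otherwise. Let $\cF_j$ be generated by $w$, the pairs $(J_i,Q_i)_{i\le j}$, the cells $A_0,\dots,A_j$ and the sets of indices they hold.

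The first assertion below is a weighted form of a classical property of order statistics, also used by \citet{Sc16} and \citet{DuSc18}.

\begin{lemma}\label{lem:iid}
Given $\cF_j$, the point $X$ and the points held by $A_j$ are independent with law $\mu_{A_j}$. Likewise, the points of a cell $A$ reached by a prescribed sequence of left and right turns in step 2 are independent with law $\mu_A$, given the cuts and index sets along the way. For every measurable $g\ge0$,
\begin{equation}\label{eq:stone}
\E g(X_I)\le2\E g(X).
\end{equation}
These statements remain true conditionally on the whole sequence $(J_j,Q_j)_j$.
\end{lemma}

\begin{proof}
Consider a cell whose points are independent with law $\mu_A$. Partition its indices as $S_-\cup\{l\}\cup S_+$. The event that the cut is made at $X_l$, with $S_-$ sent left and $S_+$ sent right, is either excluded by $Q$ and the multiplicities, or equal to
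\[
\{X_i^{(J)}<X_l^{(J)}<X_{i'}^{(J)}\ \text{ for all }i\in S_-,\ i'\in S_+\}.
\]
Given $X_l$, this is a separate constraint on each of the other points. So is the event that $X$ goes to a given side. The first two claims follow by induction. In the last cell of the branch, $X_I$ is one of at most two points, and each of them has the same conditional law as $X$. This gives \eqref{eq:stone}.
\end{proof}

Consider now one cut at level $Q$, in a cell of weight $N$ whose multiplicities are at most $b<(1-q)N$. The cell holds at least three points, and $\ell$ needs no adjustment. Therefore
\begin{equation}\label{eq:weights}
QN-b\le w(\text{left child})\le QN,\qquad(1-Q)N-b\le w(\text{right child})\le(1-Q)N.
\end{equation}
Transform the $J$-th coordinates of the points into independent uniform variables, and let $\hat F$ be their weighted empirical distribution function. Let $p$ be the conditional mass to the left of the cut. If $p>Q+\delta$ then $\hat F(Q+\delta)\le Q$, and if $p<Q-\delta$ then $\hat F(Q-\delta)>Q$. Since $\sum w_i^2\le bN$, Hoeffding's inequality gives
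\begin{equation}\label{eq:cut}
\P(|p-Q|>\delta)\le2\exp(-2\delta^2N/b).
\end{equation}

Fix a threshold $T$ with $T_0\le T\le a/2$, where $T_0$ is a large constant. Let $\tau$ be the first $j$ such that $N_j\le T$ or $A_j$ holds at most two points. Call step $j$ \emph{regular} if $N_{j-1}>T$, all multiplicities in $A_{j-1}$ are at most $N_{j-1}^{1/4}$, and $|p_j-Q_j|\le N_{j-1}^{-1/4}$. Let $\cE_T$ be the event that steps $1,\dots,\tau$ are regular, that $N_\tau\le T$, and that all multiplicities in $A_\tau$ are at most $3\log T$.

\begin{lemma}\label{lem:reg}
If steps $1,\dots,j$ are regular, then for every $S\subset\{1,\dots,j\}$,
\begin{equation}\label{eq:prod}
\frac12\le\frac{N_j}{a\,\pi_1\cdots\pi_j}\le1,\qquad\prod_{i\in S}\frac{\mu(A_i)}{\mu(A_{i-1})}\le2\prod_{i\in S}\pi_i.
\end{equation}
On $\cE_T$, we have $N_\tau\ge(1-q)T/2$ and $\pi_1\cdots\pi_\tau\le2T/a$. Finally,
\[\P\big(\cE_T^c\mid(J_j,Q_j)_j\big)\le CT^{-2}.\]
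\end{lemma}

\begin{proof}
At a regular step, \eqref{eq:weights} gives $N_i\le\pi_iN_{i-1}\le qN_{i-1}$. Both $N_i/N_{i-1}$ and $\mu(A_i)/\mu(A_{i-1})$ equal $\pi_i(1+O(N_{i-1}^{-1/4}))$. Also $\sum_{i\le j}N_{i-1}^{-1/4}\le T^{-1/4}/(1-q^{1/4})$. For $T_0$ large, this proves \eqref{eq:prod} and the two claims on $\cE_T$. In particular, $\mu(A_j)\le4N_j/a$ after $j$ regular steps.

We bound the probability of $\cE_T^c$ according to the first condition that fails. The weights along the branch are distinct integers. So, by \eqref{eq:cut}, a failure of $|p_j-Q_j|\le N_{j-1}^{-1/4}$ contributes at most $\sum_{N>T}2\exp(-2N^{1/4})\le CT^{-2}$.

The other failures are caused by large multiplicities. (A cell of weight $N>T$ with at most two points has a multiplicity above $N^{1/4}$.) The cells holding a given point $X_l$ are nested, and $X$ is independent of the tree. Hence, given the tree, $X$ belongs to such a cell of mass at most $x$ with probability at most $x$. Under both sampling schemes, $\E[e^{w_l}-1]\le Ca/n$.

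If the first failure is $w_l^4>N_j>T$ for a point $X_l$ held by $A_j$, then $\mu(A_j)\le4w_l^4/a$. This case contributes at most
\[
\frac4a\sum_l\E\big[w_l^4\one_{w_l^4>T}\big]\le\frac4{aT^2}\sum_l\E w_l^{12}\le CT^{-2}.
\]
If the first failure is $w_l>3\log T$ in $A_\tau$, then $\mu(A_\tau)\le4T/a$. This case contributes at most $(4T/a)\sum_l\P(w_l>3\log T)\le CT^{-2}$.
\end{proof}

The next lemma bounds side lengths without any assumption on a density.

\begin{lemma}\label{lem:side}
There is a random variable $Z$ such that $\P(Z>u\mid\cD_n,\Theta)\le d/u$ for all $u>0$ and, on $\cE_T$,
\begin{equation}\label{eq:side}
s_k(A_\tau)\le2Z\prod_{i\le\tau:\,J_i=k}\pi_i,\qquad1\le k\le d.
\end{equation}
Moreover, $\E[\diam(A_\tau)\one_{\cE_T}]\le C(T/a)^\gamma$ for some $\gamma=\gamma(d,q)>0$.
\end{lemma}

\begin{proof}
Define
\[
Z_k(j)=\prod_{i\le j:\,J_i=k}\frac{s_k(A_i)/s_k(A_{i-1})}{\mu(A_i)/\mu(A_{i-1})},
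\]
held constant once the branch has ended. Given the tree, $X$ enters a child with probability equal to its relative mass, and the relative lengths of the two children add up to one. So $Z_k$ is a nonnegative martingale started at $1$. Take $Z=\max_{k,j}Z_k(j)$. The maximal inequality gives the tail bound, and \eqref{eq:prod} gives \eqref{eq:side}.

On $\cE_T$ we have $(1-q)^\tau\le2T/a$, so $\tau\ge j_0:=\lfloor c\log(a/2T)\rfloor$. Thus $s_k(A_\tau)\le2Z_k(j_0)q^{K_k}$, where $K_k$ counts the indices $i\le j_0$ with $J_i=k$. The right-hand side has expectation $2(1-(1-q)/d)^{j_0}$. Summing over $k$ concludes the proof.
\end{proof}

Taking $T=\sqrt a$ in Lemmas \ref{lem:reg} and \ref{lem:side}, we obtain
\begin{equation}\label{eq:near}
\E\|X_I-X\|\le Ca^{-c}.
\end{equation}

We end with two uses of the Cauchy--Schwarz inequality. Let $W_i^w=\P_\Theta(I=i\mid w)$ and $\widetilde V_n=\E\sum_i(W_i^w)^2$. This is the probability that two trees select the same point at $X$ when they share $w$ but have independent directions and levels. Since $W_i^w=0$ when $w_i=0$, and $\P(w_i\ge1)\le a/n$,
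\begin{equation}\label{eq:CS1}
V_n\le\frac an\,\widetilde V_n\le\frac an.
\end{equation}
Also, for any set $\cN\subset\{1,\dots,n\}$ determined by $X,X_1,\dots,X_n$,
\begin{equation}\label{eq:CS2}
\P(I\in\cN)^2=\Big(\E\sum_{i\in\cN}W_i\Big)^2\le V_n\,\E|\cN|.
\end{equation}

\subsection{Proof of Theorem \ref{th:cons}}

The main step compares the forest, inside a small cell, with a forest built on uniform data. Let $A$ be a box, $\rho$ a probability on $A$, and $w$ a fixed vector of multiplicities. Draw the points and the query point independently from $\rho$. Let $v(\rho,w)$ be the probability that two trees rooted at $A$, with independent directions and levels, select the same point.

\begin{lemma}\label{lem:local}
Assume \textbf{(H2)} and $d\ge2$, and let $\varepsilon>0$. Let $g$ be a continuous function on $[0,1]^d$ with modulus of continuity $\omega$. For $T_0\le T\le a/2$ and $\delta>0$,
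\[
\widetilde V_n\le C_\varepsilon(\log T)^{-(d-1)/2+\varepsilon}+2T\Big(\|f-g\|_{L^1}+\omega(\delta)+\frac C\delta\Big(\frac Ta\Big)^\gamma\Big).
\]
\end{lemma}

\begin{proof}
Given $X$, $\cD_n$ and $w$, the time $\tau$ is a stopping time for the sequence $(J_j,Q_j)_j$. So $W_i^w$ is the average, over $A_\tau$, of the probability that a fresh tree rooted at $A_\tau$ selects $i$. Jensen's inequality and Lemma \ref{lem:iid} give
\[
\widetilde V_n\le\E\,v\big(\mu_{A_\tau},w|_{A_\tau}\big).
\]
On $\cE_T$, the cell $A_\tau$ holds at most $T$ points. Replacing $\mu_{A_\tau}$ by $\lambda_{A_\tau}$ therefore changes $v$ by at most $(T+1)d_{TV}(\mu_{A_\tau},\lambda_{A_\tau})$. On the same event, $N_\tau\ge(1-q)T/2$, and the multiplicities are at most $3\log T\le(\log N_\tau)^2$. Technical Lemma \ref{tl2}, proved in Section 5.6, then gives
\[v(\lambda_{A_\tau},w|_{A_\tau})\le C_\varepsilon(\log T)^{-(d-1)/2+\varepsilon}.\]
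This term also absorbs $\P(\cE_T^c)$.

It remains to bound the total variation distance. Given the tree, the possible values $A$ of $A_\tau$ partition the cube, and each has probability $\mu(A)$. If $\diam(A)\le\delta$ and $\bar f_A=\mu(A)/\lambda(A)$, then
\[
\mu(A)\,d_{TV}(\mu_A,\lambda_A)=\frac12\int_A|f-\bar f_A|\le\int_A|f-g|+\omega(\delta)\lambda(A).
\]
Sum over these cells. The others contribute at most $\P(\cE_T,\ \diam(A_\tau)>\delta)$, which is at most $C\delta^{-1}(T/a)^\gamma$ by Lemma \ref{lem:side}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cons}]
We first show that $V_n\to0$. In case (i), this follows from \eqref{eq:CS1}. In case (ii), apply Lemma \ref{lem:local} with $\varepsilon=1/4$. Let successively $n\to\infty$, $\delta\to0$, $g\to f$ in $L^1$, and $T\to\infty$. This gives $\widetilde V_n\to0$, and hence $V_n\to0$.

The rest follows the scheme of \citet{St77}. By \eqref{eq:stone}, for every $\Lambda>0$, the second term of \eqref{eq:risk} is at most
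\[\Lambda V_n+2\E\big[\sigma^2(X)\one_{\sigma^2(X)>\Lambda}\big],\]
so it tends to zero. By Jensen's inequality and \eqref{eq:stone}, for every continuous $g$, the first term is at most
\[
\E[m(X_I)-m(X)]^2\le9\,\E[m(X)-g(X)]^2+3\,\E[g(X_I)-g(X)]^2.
\]
The last expectation tends to zero by \eqref{eq:near}, and continuous functions are dense in $L^2(\mu)$. This proves consistency.

Finally, the trees are i.i.d.\ given $X$ and $\cD_n$, so
\[R(m_{M,n})-R(m_{\infty,n})=\frac1M\E\operatorname{Var}_\Theta[Y_I]\le\frac{\E Y_I^2}M.\]
Applying \eqref{eq:stone} to $g(x)=\E[Y^2|X=x]$ gives $\E Y_I^2\le2\E Y^2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:rate} and Corollary \ref{cor}}

\begin{proof}[Proof of (i)]
Fix a constant $T$ such that $\P(\cE_T^c)\le1/8$. Put $\xi_i=\log(1/\pi_i)$ and
\[
S_k=\sum_{i\le\tau}\one_{J_i=k}\,\xi_i,\qquad\bar S=\frac1d\sum_kS_k.
\]
By Lemma \ref{lem:iid} and the probability integral transform, the law of $(Q_i,p_i)$ given $\cF_{i-1}$ and $J_i$ does not depend on $J_i$. Moreover, $X$ goes left with probability $p_i$. Hence the variables $(\one_{J_i=k}-1/d)\xi_i$ are bounded martingale differences.

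Stop this martingale at $\tau$, or earlier if a cell has a multiplicity above the fourth root of its weight. By \eqref{eq:weights}, it makes at most $C\log a$ steps. On $\cE_T$, its final value is $S_k-\bar S$. Chebyshev's inequality and Lemma \ref{lem:side} show that, with probability at least $5/8$, the event $\cE_T$ occurs, $Z\le8d$, and $\max_k|S_k-\bar S|\le C\sqrt{\log a}$.

On this event $d\bar S\ge\log(a/2T)$. With $z_k=\lfloor S_k-\bar S\rfloor$, inequality \eqref{eq:side} gives
\[
|X_I^{(k)}-X^{(k)}|\le Ca^{-1/d}e^{-z_k},\qquad1\le k\le d.
\]
The vector $z\in\mathbb Z^d$ satisfies $\|z\|\le C\sqrt{\log a}$ and $-d<\sum_kz_k\le0$. There are at most $C(\log a)^{(d-1)/2}$ such vectors, and each defines a box of volume at most $C/a$. So, with probability at least $5/8$, $X_I-X$ lies in a deterministic set $\mathcal U$ with $\lambda(\mathcal U)\le C(\log a)^{(d-1)/2}/a$.

Choose $\Lambda$ such that $\P(f(X)>\Lambda)\le1/16$, and let
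\[\cN=\{i:X_i-X\in\mathcal U,\ f(X_i)\le\Lambda\}.\]
By \eqref{eq:stone}, $\P(I\in\cN)\ge1/2$. Also $\E|\cN|\le n\Lambda\lambda(\mathcal U)$. Inequality \eqref{eq:CS2} concludes the proof.
\end{proof}

\begin{proof}[Proof of (ii)]
Here $\pi_i=1/2$. Let $\kappa=\lfloor\log_2a\rfloor$, and let $K_k$ count the indices $i\le\kappa$ with $J_i=k$. We claim that, for $t\ge0$,
\begin{equation}\label{eq:tail}
\P\Big(\exists k:\ |X_I^{(k)}-X^{(k)}|>4T_0e^{2t}2^{-K_k}\ \Big|\ (J_j)_j\Big)\le Ce^{-t}.
\end{equation}
Put $T=T_0e^t$. If $T>a/2$, the event is empty. Otherwise, on $\cE_T$ we have $\tau\ge\kappa-\log_2(2T)$. So \eqref{eq:side} gives $s_k(A_\tau)\le4ZT2^{-K_k}$, and \eqref{eq:tail} follows from Lemmas \ref{lem:reg} and \ref{lem:side}.

Take two trees sharing $w$, with selected indices $I,I'$ and count vectors $K,K'$. Condition on their directions, and put $\Delta=\sum_k|K_k-K_k'|$. As in \citet{Kl21},
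\[\sum_k\max(K_k,K_k')=\kappa+\Delta/2.\]
Suppose that $I=I'$ and that the event in \eqref{eq:tail} occurs for neither tree. Then $X_I$ lies in a box centered at $X$, determined by $K,K'$ and $t$, of volume at most $Ce^{2dt}2^{-\Delta/2}/a$. At most $a$ points are selected by $w$. Treating the case $f(X_I)>e^t$ by \eqref{eq:stone}, we get
\[
\P\big(I=I'\mid(J_j,J_j')_j\big)\le Ce^{-t}+2\P(f(X)>e^t)+Ce^{(2d+1)t}2^{-\Delta/2}.
\]
Choose $t=\beta\Delta$ with $\beta=\log2/(4d+4)$, so that the last term equals $Ce^{-t}$. The difference $K-K'$ lies in the lattice $\mathcal L=\{z\in\mathbb Z^d:\sum_kz_k=0\}$, which has rank $d-1$. By \eqref{eq:multi},
\begin{align*}
\widetilde V_n&\le C\kappa^{-(d-1)/2}\sum_{z\in\mathcal L}\Big(e^{-\beta\|z\|_1}+\P\big(\log f(X)>\beta\|z\|_1\big)\Big)\\
&\le C\kappa^{-(d-1)/2}\,\E\big(1+\log_+f(X)\big)^{d-1}.
\end{align*}
We conclude with \eqref{eq:CS1}.
\end{proof}

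\begin{proof}[Proof of (iii)]
For $d=1$, use \eqref{eq:CS1}. For $d\ge2$, let $\alpha\in(0,1]$ be a H\"older exponent of $f$. Apply Lemma \ref{lem:local} with $g=f$, $\delta=a^{-\gamma/4}$ and $T=a^\theta$, where $\theta=\min(1/2,\alpha\gamma/8)$. The second term in that lemma is $O(a^{-\alpha\gamma/8})$, and \eqref{eq:CS1} again concludes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Sufficiency is Theorem \ref{th:cons}. If $d=1$, then \eqref{eq:risk} and Theorem \ref{th:rate}(i) give $R(m_{\infty,n})\ge c\sigma^2a/n$, which proves necessity. If $m$ is H\"older continuous, \eqref{eq:near} bounds the first term of \eqref{eq:risk} by a negative power of $a$. The rate then follows from Theorem \ref{th:rate}(i) and (ii).
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

In the plane of the first two coordinates, a cell $A$ corresponds to a convex polygon of area $\mu(A)$. This polygon is defined by interval constraints on the three linear forms $x_1$, $x_2$ and $x_1+x_2$. Let $D$ and $\delta$ be the largest and the smallest of the lengths of their ranges on the polygon. We need two geometric facts.

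First, $\delta\le2\sqrt{\mu(A)}$. Indeed, the minimal Euclidean width of a convex polygon is attained perpendicularly to a side, so it is at least $\delta/\sqrt2$. The area is at least half the square of this width.

Second, let $z$ be a form whose range has length $\delta$, and cut along one of the other two forms, say $y$. Then a child of relative mass $p$ has largest range
\begin{equation}\label{eq:geom}
D'\le pD+3\delta.
\end{equation}
To see this, note that the coordinates $(y,z)$ preserve area, and that the third form is $y\pm z$ up to sign. Let $[y_0,y_1]$ be the range of $y$. For $y\in[y_0+\delta,y_1-\delta]$, the third constraint holds throughout the range of $z$, so the section of the polygon has length $\delta$. A child whose $y$-range has length $l$ thus has area at least $\delta(l-2\delta)$. The parent has area at most $\delta D$. Hence $l\le pD+2\delta$, and $D'\le l+\delta$ gives \eqref{eq:geom}.

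Fix a constant $T$ such that $T^{-1/4}\le0.05$ and $\P(\cE_T^c)\le1/4$. Let $G_j$ be the event that the first $j$ steps are regular, and let $D_j,\delta_j$ refer to $A_j$. On $G_j$, \eqref{eq:prod} gives $\delta_j\le3\cdot2^{-j/2}$. At a regular step, both children have relative mass at most $0.55$. Inequality \eqref{eq:geom} applies to two of the three directions, and $D_{j+1}\le D_j$ always holds. Since $\frac13+\frac23\cdot0.55=0.7$,
\[
\E[D_{j+1}\one_{G_{j+1}}]\le0.7\,\E[D_j\one_{G_j}]+9\cdot2^{-j/2}.
\]
As $0.7<2^{-1/2}$, we deduce that $\E[D_j\one_{G_j}]\le C2^{-j/2}$.

Take $j=\lfloor\log_2(a/4T)\rfloor$, so that $\cE_T\subset G_j$. By Markov's inequality, $\|X_I-X\|\le Ca^{-1/2}$ with probability at least $1/2$. The set $\cN$ of indices $i$ with $\|X_i-X\|\le Ca^{-1/2}$ satisfies $\E|\cN|\le Cn/a$. Inequality \eqref{eq:CS2} concludes the proof. \qed

\subsection{Proofs of Technical Lemmas \ref{tl1} and \ref{tl2}}

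In this section $d\ge2$, the multiplicities are fixed, and $X$ and the points are independent and uniform on a box. The algorithm commutes with rescaling the coordinates, so this box can be taken to be the unit cube. Put
\[
L(A)=\big(\log(1/s_k(A))\big)_{k\le d},\qquad h=\E[-Q\log Q-(1-Q)\log(1-Q)],
\]
and note that $\log(1/q)\le h\le\log2$. For $y\in\mathbb R^d$, let $y^\circ$ be $y$ with the mean of its coordinates subtracted from each coordinate. Thus $L(A)^\circ$ records the shape of $A$.

We compare the tree with an \emph{ideal} tree, which uses the same pairs $(J_i,Q_i)$ but cuts each side exactly in proportion $Q_i$. The comparison holds over most of the depth, though not down to the leaves, so we will restart it several times.

Let $B$ be a box of weight $e^t$, and put $j=\lfloor(t-t^{3/4})/h\rfloor$. Let $B^+$ and $B^*$ be the cells containing $X$ that lie $j$ levels below $B$, in the actual and the ideal tree respectively. We call the passage from $B$ to $B^+$ a \emph{stage}.

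\begin{techlemma}\label{tl1}
Let $0<\eta\le1/8$, let $t\ge t_0(\eta,d,q)$, and assume that all multiplicities are at most $b=e^{\sqrt t}$. With probability at least $1-e^{-t^\eta}$, the cell $B^+$ exists and
\begin{itemize}
\item[(a)] $\|L(B^+)-L(B^*)\|\le1$;
\item[(b)] $\|L(B^*)^\circ-L(B)^\circ\|\le t^{1/2+\eta}$;
\item[(c)] $\frac12t^{3/4}\le\log w(B^+)\le2t^{3/4}$ and $\lambda(B^+)/\lambda(B)\le2e^d\,w(B^+)/w(B)$.
\end{itemize}
Moreover, for every fixed position of $X$, every $y\in\mathbb R^d$ and every $\rho\ge1$,
\begin{equation}\label{eq:anti}
\P_\Theta\big(\|L(B^*)^\circ-y\|\le\rho\big)\le C(\rho/\sqrt t)^{d-1}.
\end{equation}
\end{techlemma}

\begin{proof}
Take $B=[0,1]^d$. Let $B_i^*$ be the ideal cell of depth $i$ containing $X$, and let $\pi_i^*=\lambda(B_i^*)/\lambda(B_{i-1}^*)$. Since $X$ is uniform, the pairs $(J_i,\pi_i^*)$ are i.i.d.\ with independent components, and $\E\log(1/\pi_i^*)=h$. By Hoeffding's inequality, outside an event of probability $2dj\exp(-ct^{2\eta})$,
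\begin{equation}\label{eq:lln}
|L_k(B_i^*)-ih/d|\le\tfrac12t^{1/2+\eta}\qquad\text{for all }i\le j,\ k\le d.
\end{equation}
This gives (b).

Condition on $(J_i,Q_i)_{i\le j}$ and on the left and right turns of $X$ in the ideal tree, and assume \eqref{eq:lln}. This information is independent of the points. Given it, $X$ is uniform on $B^*$ and independent of the points. Let $\widetilde B_i$ be the cell of the actual tree reached by the same first $i$ turns.

By \eqref{eq:lln}, $e^t\lambda(B_i^*)=\exp(t-ih+O(t^{1/2+\eta}))$. This is much larger than $b$, because $t-ih\ge t^{3/4}$. An induction using \eqref{eq:weights} shows that the cells $\widetilde B_i$, $i\le j$, exist and satisfy
\begin{equation}\label{eq:wt}
\tfrac12e^t\lambda(B_i^*)\le e^t\lambda(B_i^*)-\frac b{1-q}\le w(\widetilde B_i)\le e^t\lambda(B_i^*).
\end{equation}
By Lemma \ref{lem:iid} and \eqref{eq:cut}, outside an event of probability $2je^{-2t}$, each cell $\widetilde B_i$ with $i<j$ is cut in a proportion within $\delta_i=(bt/w(\widetilde B_i))^{1/2}$ of $Q_{i+1}$.

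Let $e_i$ be the largest distance between corresponding endpoints of the sides of $\widetilde B_i$ and $B_i^*$. A new endpoint is a convex combination of two old ones, so $e_{i+1}\le e_i+\delta_i\max_ks_k(B_i^*)$. With \eqref{eq:lln} and \eqref{eq:wt}, this gives
\[
\frac{e_j}{\min_ks_k(B^*)}\le\sqrt{2bt}\,\sum_{i<j}\exp\Big(-\frac{t-ih}2+\frac{(j-i)h}d+Ct^{1/2+\eta}\Big).
\]
Now $t-ih\ge(j-i)h+t^{3/4}$ and $d\ge2$. Each exponent is therefore at most $-t^{3/4}/2+Ct^{5/8}$, and the right-hand side is at most $\exp(-t^{3/4}/4)$ for large $t$.

It follows that $X\in\widetilde B_j$, that is, $B^+=\widetilde B_j$, outside an event of probability $2d\exp(-t^{3/4}/4)$. Then (a) holds, and (c) follows from (a), \eqref{eq:lln} and \eqref{eq:wt}. The three exceptional probabilities add up to at most $e^{-t^\eta}$ for large $t$.

To prove \eqref{eq:anti}, give each coordinate its own i.i.d.\ sequence of levels, and use the next term whenever that coordinate is selected. This does not change the law of $B^*$. Fix these sequences and $X$. Then $L_k(B^*)=\phi_k(K_k)$, where $K$ is multinomial with $j$ trials, and each $\phi_k$ is deterministic with increments at least $\log(1/q)$.

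Suppose that two values $K,K'$ both realize the event in \eqref{eq:anti}. The vector $u=(\phi_k(K_k)-\phi_k(K_k'))_k$ satisfies $\|u^\circ\|\le2\rho$. Since $\sum_kK_k=\sum_kK_k'$, it has a nonnegative coordinate and a nonpositive one. Hence $\|u\|\le4\rho$ and $\|K-K'\|\le C\rho$. So at most $C\rho^{d-1}$ values of $K$ realize the event, and \eqref{eq:multi} gives \eqref{eq:anti}.
\end{proof}

\begin{techlemma}\label{tl2}
Let $\varepsilon>0$. If the multiplicities $w$ have sum $N\ge3$ and are all at most $(\log N)^2$, then for every box $A$,
\[v(\lambda_A,w)\le C_\varepsilon(\log N)^{-(d-1)/2+\varepsilon}.\]
\end{techlemma}

\begin{proof}
Fix an integer $r\ge1$ and $\eta\in(0,1/8]$, on which constants may now depend. Put $t=\log N$, which we may assume large, and $t_i=t^{(3/4)^i}$.

Start from $B_0=[0,1]^d$ and run $r$ successive stages. Stage $i$ starts from $B_{i-1}$ and produces an actual cell $B_i$ and an ideal cell $B_i^*$. It \emph{succeeds} if (a)--(c) hold, and we stop at the first failure. After $i$ successes, $t_i/16\le\log w(B_i)\le16t_i$. So, by Lemma \ref{lem:iid}, Technical Lemma \ref{tl1} applies conditionally in $B_i$. The event $G$ that all $r$ stages succeed thus has probability at least $1-Ct^{-d}$. Define $B_i'$ and $G'$ in the same way for the second tree, and let $I,I'$ be the selected indices.

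Let $H$ be the event that all points satisfy
\[\prod_k|X_l^{(k)}-X^{(k)}|>N^{-1}t^{-2d}.\]
For $\delta\le1/2$, the set $\{y\in[-1,1]^d:\prod_k|y_k|\le\delta\}$ has volume at most $C\delta\log^{d-1}(1/\delta)$. There are at most $N$ points, so $\P(H^c)\le Ct^{-d}$.

Assume that $G$, $G'$, $H$ and $\{I=I'\}$ all occur, and put $u_k=\log(1/|X_I^{(k)}-X^{(k)}|)$. Both $X$ and $X_I$ lie in $B_r$, so $L_k(B_r)\le u_k$ for every $k$. The event $H$ gives $\sum_ku_k\le t+2d\log t$, while (c) gives $\sum_kL_k(B_r)\ge t-Ct_r$. Hence $\|L(B_r)-u\|\le Ct_r$, and the same holds for $B_r'$.

Put $y=L(B_r')^\circ$. Using (a) at stage $i$, and (a) and (b) at the later stages, we obtain for $1\le i\le r$
\begin{equation}\label{eq:target}
\|L(B_i^*)^\circ-y\|\le C\big(t_r+t_i^{1/2+\eta}\big)\le\rho_i:=Ct_r\,t^\eta\sqrt{t_i}.
\end{equation}

Now condition on $X$, the points and the second tree, which fixes $y$. Condition further on the directions and levels used by the first tree before stage $i$. This determines the earlier stages, the cell $B_{i-1}$ and the length of stage $i$. The pairs used during stage $i$ are still i.i.d. If the earlier stages have succeeded, \eqref{eq:anti} bounds the conditional probability of the $i$-th inequality in \eqref{eq:target} by $C(\rho_i/\sqrt{t_{i-1}})^{d-1}$. Multiplying over $i$, we get
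\[
\P(I=I')\le Ct^{-d}+C\prod_{i=1}^r\Big(t_r\,t^\eta\sqrt{t_i/t_{i-1}}\Big)^{d-1}
=Ct^{-d}+C\Big(t^{(r+1/2)(3/4)^r+r\eta-1/2}\Big)^{d-1}.
\]
Choose $r$ large, and then $\eta$ small, so that $(d-1)\big((r+1/2)(3/4)^r+r\eta\big)\le\varepsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Arnould et~al.(2023)]{ArBoSc23}
L.~Arnould, C.~Boyer and E.~Scornet. Is interpolation benign for random forest regression? \emph{Proceedings of AISTATS}, PMLR 206:5493--5548, 2023.

\bibitem[Bettinger and Portier(2026)]{BePo26}
J.~Bettinger and F.~Portier. A new look at forests: the double bootstrap random forest. arXiv:2612.09941, 2026.

\bibitem[Biau and Devroye(2010)]{BiDe10}
G.~Biau and L.~Devroye. On the layered nearest neighbour estimate, the bagged nearest neighbour estimate and the random forest method in regression and classification. \emph{Journal of Multivariate Analysis}, 101:2499--2518, 2010.

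\bibitem[Breiman(2001)]{Br01}
L.~Breiman. Random forests. \emph{Machine Learning}, 45:5--32, 2001.

\bibitem[Chetverikov et~al.(2026)]{ChShWi26}
D.~Chetverikov, A.~Shaikh and D.~Wilhelm. Inconsistency of deep random forests. arXiv:2612.06569, 2026.

\bibitem[Duroux and Scornet(2018)]{DuSc18}
R.~Duroux and E.~Scornet. Impact of subsampling and tree depth on random forests. \emph{ESAIM: Probability and Statistics}, 22:96--128, 2018.

\bibitem[Klusowski(2021)]{Kl21}
J.~M.~Klusowski. Sharp analysis of a simple model for random forests. \emph{Proceedings of AISTATS}, PMLR 130, 2021. arXiv:1805.02587.

\bibitem[Lin and Jeon(2006)]{LiJe06}
Y.~Lin and Y.~Jeon. Random forests and adaptive nearest neighbors. \emph{Journal of the American Statistical Association}, 101:578--590, 2006.

\bibitem[Scornet(2016)]{Sc16}
E.~Scornet. On the asymptotics of random forests. \emph{Journal of Multivariate Analysis}, 146:72--83, 2016. arXiv:1409.2090.

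\bibitem[Stone(1977)]{St77}
C.~J.~Stone. Consistent nonparametric regression. \emph{The Annals of Statistics}, 5:595--645, 1977.

\bibitem[van der Vaart and Wellner(1996)]{VaWe96}
A.~W.~van der Vaart and J.~A.~Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, New York, 1996.

\end{thebibliography}

\end{document}
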